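# Critical point processes of Gaussian random fields are absolutely regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the dependence structure of the point process of critical points of a stationary Gaussian random field. The field is assumed to have a positive spectral density with regular tails, as in the Matérn, Bargmann-Fock and Cauchy models. We prove that the critical points are absolutely regular ($\beta$-mixing) in every dimension, with one of the two regions allowed to be unbounded. This holds under long-range dependence, and for analytic fields, which are not strongly mixing themselves. For the Bargmann-Fock field the mixing coefficient at distance $r$ is $\exp\{-\Theta(r^2)\}$. We also identify, up to equivalence, the conditional distribution in a bounded set given the points outside. For local maxima it is equivalent to a Poisson distribution. For all critical points of a planar field with rapidly decaying covariance, the exterior determines the Euler characteristic and nothing more. The main tool is a total variation bound, on the whole space, for the effect of a small perturbation of the field on its critical points. We deduce a central limit theorem for general local statistics and total variation rates for approximate simulations.

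## 1. Introduction

A spatial point pattern is usually observed only once, whether it records trees, lightning strikes or the peaks of a cosmological map. Inference then relies on distant parts of the pattern being nearly independent. The standard formulation is a mixing condition between a bounded set and everything far from it. Such a condition underlies Bolthausen's central limit theorem [8], the theory of two-step and minimum contrast estimation [25], and subsampling [7].

Chevallier, Coeurjolly and Waagepetersen [10] proposed the critical points of a smooth Gaussian field as a statistical model. They left open its mixing properties, which they expected to be difficult, and the size of the error made by approximate simulation. The aim of this paper is to solve these two problems and to describe the conditional distributions of the model.

If the latent field is strongly mixing, the critical points inherit the property. However, the field with Gaussian covariance is analytic, so its restriction to any ball determines it everywhere. The critical points outside a ball impose infinitely many exact linear constraints on this analytic function, and they might determine it too. For the random wave model they do (Proposition 1).

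Earlier work controls particular functionals. Central limit theorems for counts are proved in [14, 22, 2, 15], and for linear and bilinear statistics in [10]. Moments and cumulants are treated in [16, 1], and topological functionals in [18]. The closest mixing result is that of Beliaev, Muirhead and Rivera [6]. It concerns events that depend on the topology of excursion sets in two bounded regions, and such events do not record the positions of points. Poinas [23] bounds $\beta$-mixing coefficients between bounded sets by a series of intensity functions. Couplings of nearby Gaussian fields [5, 11] make their critical points close, but do not make them equal.

Our first contribution, Theorem 1, shows that a perturbation which is small in $C^2$ changes the law of the entire critical point process by a small amount in total variation. The laws of the two fields may be mutually singular. The proof moves the displaced critical points back by a small Cameron-Martin shift. The shift is built from the Bezoutian of the gradient, a classical object of elimination theory [24], which acts here as a Lagrange basis on the critical set.

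Our main result, Theorem 2, states that critical point processes are absolutely regular and tail trivial. It needs no decay rate for the covariance, and it turns fast decay of the covariance into fast mixing.

Next, Theorem 3 determines which features of the pattern in a bounded set are fixed by the points outside. It is a counterpart for critical points of the theorems of Ghosh and Peres [17] on Ginibre eigenvalues and complex Gaussian zeros.

Section 2 gives notation and assumptions. Sections 3-5 state the three theorems, Section 6 gives statistical consequences, and Section 7 lists open questions. The main proofs are in the appendices.

## 2. Background on random fields and point processes

### 2.1. Gaussian random fields and critical points

Let $X=\{X(t),t\in\mathbb R^d\}$, $d\ge1$, be a real random field with gradient $X'$ and Hessian $X''$. We write $\langle t\rangle=1+\|t\|$, and $Q_z=z+[0,1]^d$ for $z\in\mathbb Z^d$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

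A $C^2$ function $G$ is Morse if $G''$ is invertible at every zero of $G'$. Its marked critical set is then
$$
\mathbf Y(G)=\big\{(t,\iota\{G''(t)\}):G'(t)=0\big\}\subset\mathbb R^d\times\{0,\dots,d\},
$$
where the index $\iota$ is the number of negative eigenvalues. If $G$ is not Morse, $\mathbf Y(G)$ is a cemetery state.

We put $\mathbf Y=\mathbf Y(X)$ and let $\mathbf Y_{\mathcal L}$ be the part with index in $\mathcal L\subseteq\{0,\dots,d\}$. Thus $\mathbf Y_{\{d\}}$ consists of the local maxima. The notation $\mathbf Y\cap B$ and $\mathbf Y\setminus B$ refers to locations. The Euler characteristic of a finite marked configuration is $\chi(\mathbf x)=\sum_{(t,\ell)\in\mathbf x}(-1)^\ell$.

### 2.2. Mixing coefficients

Let $d_{\rm TV}$ be the total variation distance between laws, that is, the largest difference between the probabilities of an event. Let $\beta(A,B)$ be the distance between the law of $(\mathbf Y\cap A,\mathbf Y\cap B)$ and the product of its marginals. Define
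$$
\beta_N(r)=\sup_A\,\beta\big(A,\{t:\operatorname{dist}(t,A)\ge r\}\big),
$$
where $A$ ranges over unions of at most $N$ cubes $Q_z$. This coefficient dominates the corresponding strong mixing coefficient [12] of every $\mathbf Y_{\mathcal L}$, with or without marks.

### 2.3. Assumptions and main examples

- **(C.1)** $X$ is a centered stationary Gaussian field with unit variance and covariance $c(t)=\int e^{\mathrm i\xi^\top t}f(\xi)\,d\xi$.
- **(C.2)** There are $a,b>0$ and a nondecreasing $w:[0,\infty)\to[1,\infty)$, with $w(u)\ge\log(1+u)$ and $\sup_u w(2u)/w(u)<\infty$, such that
$$
f(\xi)\ge e^{-bw(\|\xi\|)}\quad\text{and}\quad\int\langle\xi\rangle^4e^{aw(\|\xi\|)}f(\xi)\,d\xi<\infty .
$$
- **(C.3)** For $|\alpha|\le2$, $\partial^\alpha c(t)$ decays faster than every power of $\|t\|$.

Isotropy is not assumed. Condition (C.2) says roughly that $\log(1/f)$ has the order of $w$ at infinity. It allows $f$ to be unbounded or discontinuous. The following models satisfy (C.1)-(C.2) for every value of their scale parameter.

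| Model | $f(\xi)$, up to scaling | $w(u)$ | (C.3) |
|---|---|---|---|
| Matérn, $\nu>2$ | $(1+\Vert\xi\Vert^2)^{-\nu-d/2}$ | $\log(e+u)$ | yes |
| Bargmann-Fock, $c(t)=e^{-\Vert t\Vert^2/2}$ | $e^{-\Vert\xi\Vert^2/2}$ | $1+u^2$ | yes |
| Cauchy, $c(t)=(1+\Vert t\Vert^2)^{-\nu}$, $\nu>0$ | $\Vert\xi\Vert^{\nu-d/2}K_{\nu-d/2}(\Vert\xi\Vert)$ | $1+u$ | no |

The range $\nu>2$ contains every Matérn field with $C^2$ paths. The last two fields are analytic.

## 3. Stability in total variation

**Theorem 1.** *Assume (C.1)-(C.2).*

*(i) There are $C>0$ and $\gamma\in(0,1]$, depending only on $d$ and $f$, with the following property. If $Z$ has $C^2$ paths and $(X,Z)$ is jointly Gaussian, then*
$$
d_{\rm TV}\{\mathbf Y(X),\mathbf Y(X+Z)\}\le C\sum_{z\in\mathbb Z^d}\big(\mathbb E\|Z\|_{C^2(Q_z)}\big)^\gamma .
$$

*(ii) For every $h\in C_c^\infty(\mathbb R^d)$, the law of $\mathbf Y(X+h)$ is absolutely continuous with respect to the law of $\mathbf Y(X)$.*

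The proof is given in Appendix B. The field $Z$ need not be centered, stationary or independent of $X$. If $X$ is analytic and $h\ne0$, the laws of $X$ and $X+h$ are mutually singular. Hence neither statement follows from a comparison of the laws of the fields.

## 4. Mixing properties of a critical point process

**Theorem 2.** *Assume (C.1)-(C.2).*

*(i) We have $\sup_{N\ge1}\beta_N(r)/N\to0$ as $r\to\infty$. In particular, the tail $\sigma$-field $\bigcap_r\sigma\{\mathbf Y\setminus B(0,r)\}$ is trivial.*

*(ii) There are $C,L,\kappa,r_0>0$ such that for all $N\ge1$ and $r\ge r_0$,*
$$
\beta_N(r)\le CN\Big\{\sup_{\|t\|\ge r/2}\ \max_{|\alpha|\le2}\ \langle t\rangle^L|\partial^\alpha c(t)|\Big\}^{\kappa}.
$$

The proof is given in Appendix C. We obtain $\beta_N(r)\le CNe^{-\kappa r}$ for Matérn fields and $\beta_N(r)\le CNe^{-\kappa r^2}$ for the Bargmann-Fock field. When $d\ge2$, some dependence on $N$ is unavoidable unless the process has a finite range of dependence [9].

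The next result shows that the order $r^2$ is exact and that a spectral assumption is needed. Together with Theorem 2, it decides absolute regularity for each of the three models studied in [10].

**Proposition 1.** *(i) For the Bargmann-Fock field, $\beta_1(r)\ge e^{-3r^2}$ for all large $r$.*

*(ii) Let $d\ge2$ and let $X$ be the random wave model, whose spectral measure is uniform on the unit sphere. Up to null sets, $X$ is measurable with respect to the tail $\sigma$-field of its local maxima. In particular, $\beta_1(r)$ does not tend to zero.*

The proof is also in Appendix C. Part (ii) is a form of linear maximal rigidity, a phenomenon studied in general in [19].

## 5. Conditional distributions

For a bounded Borel set $D$, let $\Pi_{D,\mathcal L}$ be the law of the unit rate Poisson process on $D\times\mathcal L$. Two measures are equivalent if they have the same null sets.

**Theorem 3.** *Assume (C.1)-(C.2), and let $D$ be a bounded Borel set.*

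*(i) Let $\mathcal L$ be a nonempty proper subset of $\{0,\dots,d\}$. Almost surely, the conditional law of $\mathbf Y_{\mathcal L}\cap D$ given $\mathbf Y_{\mathcal L}\setminus D$ is equivalent to $\Pi_{D,\mathcal L}$.*

*(ii) Let $d\ge2$ and $\mathcal L=\{0,\dots,d\}$. There is a nonempty set $S\subseteq\mathbb Z$, depending measurably on $\mathbf Y\setminus D$, such that the conditional law of $\mathbf Y\cap D$ given $\mathbf Y\setminus D$ is almost surely equivalent to the restriction of $\Pi_{D,\mathcal L}$ to $\{\chi\in S\}$.*

*(iii) If $d=2$ and (C.3) holds, then $S$ is almost surely a singleton.*

The proof is given in Appendix D. By (i), the local maxima are insertion and deletion tolerant, and they are not number rigid. In a bounded window, their laws under any two fields satisfying (C.1)-(C.2) are equivalent, so likelihood ratios exist.

By (iii), the marked critical points outside a planar domain determine the number of extrema minus the number of saddle points inside it. They impose no other constraint.

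## 6. Consequences for asymptotics and simulation

### 6.1. Local statistics

**Corollary 1.** *Assume (C.1)-(C.3). Let $\phi$ be a measurable function of the configuration in a fixed bounded set, with $\mathbb E|\phi(\mathbf Y)|^{2+\delta}<\infty$ for some $\delta>0$. Put $W_n=[-n/2,n/2]^d$. Then $\sigma^2=\sum_{z\in\mathbb Z^d}\operatorname{Cov}\{\phi(\mathbf Y),\phi(\mathbf Y-z)\}$ converges absolutely and*
$$
n^{-d/2}\sum_{z\in W_n\cap\mathbb Z^d}\{\phi(\mathbf Y-z)-\mathbb E\phi(\mathbf Y)\}\xrightarrow{\ \mathcal D\ }\mathcal N(0,\sigma^2).
$$

*Proof.* Let $\alpha_{k,l}(r)$ be the strong mixing coefficient of the stationary field $\{\phi(\mathbf Y-z)\}_z$ between sets of at most $k$ and $l$ sites at distance at least $r$. Besides the moment condition, the theorem of [8] requires $\alpha_{1,\infty}(r)=o(r^{-d})$, summability of $r^{d-1}\alpha_{k,l}(r)$ for $k+l\le4$, and summability of $r^{d-1}\alpha_{1,1}(r)^{\delta/(2+\delta)}$. By Theorem 2(ii), each $\alpha_{k,\infty}$ decays faster than every power. If $\sigma^2=0$, the convergence holds in $L^2$. ∎

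This covers statistics that are not sums over points or pairs, such as the empirical empty space function. It applies to Matérn fields for every $\nu>2$.

### 6.2. Approximate simulations

We consider the two types of scheme for which [10] studies convergence. Lattice smoothing uses a density $k\in C_c^3(\mathbb R^d)$, the bandwidth $b_n=n^{-1/4}$, and
$$
X_n(t)=(nb_n)^{-d}\sum_{x\in n^{-1}\mathbb Z^d}k\{(t-x)/b_n\}X(x).
$$
The sum includes lattice points just outside the window. The spectral method uses independent $V_i$ with density $f$, independent standard normal $\zeta_i,\zeta_i'$, and
$$
X_n(t)=n^{-1/2}\sum_{i=1}^n\{\zeta_i\cos(V_i^\top t)+\zeta_i'\sin(V_i^\top t)\}.
$$

**Corollary 2.** *Assume (C.1)-(C.2). For both schemes, the marked critical points of $X_n$ and of $X$ in $[0,1]^d$ are at total variation distance at most $Cn^{-\kappa}$.*

The proof is given in Appendix E.

## 7. Conclusion and perspectives

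Critical point processes satisfy the mixing assumptions of spatial statistics even when the latent field does not. Three questions remain. First, our exponents $\gamma$ and $\kappa$ are small and we have not optimized them. In particular, we do not obtain the sharp mixing rate for polynomially decaying covariances. Second, we do not know whether the set $S$ in Theorem 3 is a singleton when $d\ge3$. Third, (C.2) excludes spectral densities with compact support. Our construction uses arbitrarily high frequencies near rare, almost degenerate critical points.

## Appendix A. Auxiliary results

### A.1. Cameron-Martin space and sample paths

Let $\mathcal H$ be the space of real functions $g(t)=\int e^{\mathrm i\xi^\top t}\hat g(\xi)d\xi$ with $\|g\|_{\mathcal H}^2=\int|\hat g|^2/f<\infty$. There is an isometry $I$ from $\mathcal H$ onto the closed linear span of $X$ such that $\mathbb E\{I(g)X(t)\}=g(t)$ and $I\{c(\cdot-t)\}=X(t)$.

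Let $\mathcal P$ be the set of real Schwartz functions whose spectrum (the support of $\hat g$) is compact. It is dense in the Schwartz space. Since $1/f$ is locally bounded, it is also a dense subspace of $\mathcal H$.

Fix $\varepsilon=\min(a,2)/8$. By Kolmogorov's continuity theorem, a centered stationary Gaussian field $G$ with spectral measure $\mu$ satisfies
$$
\mathbb E\|G\|_{C^{2+\varepsilon}(Q_z)}\le C\Big\{\int\langle\xi\rangle^{4+4\varepsilon}\mu(d\xi)\Big\}^{1/2}.\tag{1}
$$
This is finite for $X$, because $\langle\xi\rangle^{4\varepsilon}\le e^{aw(\|\xi\|)/2}$. For any random field $G$ with $C^{2+\varepsilon}$ paths, the Gagliardo-Nirenberg inequality between $L^1$ and $C^{2+\varepsilon}$ and Hölder's inequality give
$$
\mathbb E\|G\|_{C^2(Q_z)}\le C\Big\{\sup_{t\in Q_z}\mathbb E|G(t)|\Big\}^{\vartheta}\big\{\mathbb E\|G\|_{C^{2+\varepsilon}(Q_z)}\big\}^{1-\vartheta},\qquad\vartheta=\frac{\varepsilon}{2+\varepsilon+d}.\tag{2}
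$$

### A.2. Gaussian conditioning and the Kac-Rice formula

Let $\Xi$ be a Gaussian element of a separable Fréchet space $\mathcal E$, and let $U:\mathcal E\to\mathbb R^m$ be continuous and affine. If $U(\Xi)$ is non-degenerate, with density $f_U$, put
$$
\mathbb M_U(\Phi)=f_U(0)\,\mathbb E\{\Phi(\Xi)\mid U(\Xi)=0\}
$$
for Borel $\Phi\ge0$. The conditioning is defined by Gaussian regression.

Let $\eta\in\mathbb R^m$ be centered and jointly Gaussian with $\Xi$, with invertible covariance $\Sigma$. Put $\Xi_j=\mathbb E(\eta_j\Xi)$ and $\theta=\Sigma^{-1}\eta$. Then $\theta$ has density $\varphi(u)\propto\exp(-u^\top\Sigma u/2)$ and is independent of $\Xi^\perp=\Xi-\sum_j\theta_j\Xi_j$. Write $\Xi[u]=\Xi^\perp+\sum_ju_j\Xi_j$, so that
$$
U(\Xi[u])=U(\Xi^\perp)+Au,\qquad A=\operatorname{Cov}\{U(\Xi),\eta\}.
$$

**Lemma 1.** *If $A$ is invertible, then $U(\Xi)$ is non-degenerate. With $\theta^*=-A^{-1}U(\Xi^\perp)$,*
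$$
\mathbb M_U(\Phi)=|\det A|^{-1}\,\mathbb E\{\varphi(\theta^*)\Phi(\Xi[\theta^*])\}.
$$

*Proof.* Non-degeneracy follows from $U(\Xi)=U(\Xi^\perp)+A\theta$. For bounded continuous $\Phi$, both sides equal the limit of $\mathbb E[\Phi(\Xi)\mathbf 1\{\|U(\Xi)\|\le s\}]/|B(0,s)|$ as $s\to0$. To see this, condition on $U(\Xi)$ for the left side and on $\Xi^\perp$ for the right side, and use dominated convergence. The two finite Borel measures therefore coincide. ∎

We need the Kac-Rice formula [4, Chapter 6] with an arbitrary Borel weight. Let $F$ be a $C^2$ field that is a continuous affine function of $\Xi$. For $x=(x_1,\dots,x_n)$ put $U_x=\{F'(x_1),\dots,F'(x_n)\}$. Let $O$ be the open set of $x$ for which $U_x$ is non-degenerate.

**Lemma 2.** *For Borel $\Psi\ge0$,*
$$
\mathbb E\sum_{x\in O:\,U_x=0}\Psi(x,\Xi)=\int_O\mathbb M_{U_x}\Big\{\Psi(x,\cdot)\prod_{l=1}^n|\det F''(x_l)|\Big\}dx .
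$$

*Proof.* By a countable partition of $O$, we may restrict $x$ to a small ball around some $x^0\in O$. Take $\eta=U_{x^0}-\mathbb EU_{x^0}$. The matrix $A(x)=\operatorname{Cov}(U_x,\eta)$ is $C^1$ and invertible on this ball. Given $\Xi^\perp$, the equation $U_x=0$ reads $\theta^*(x)=\theta$. Differentiating $U_x(\Xi[\theta^*(x)])=0$ shows that the absolute Jacobian of $\theta^*$ is $|\det A(x)|^{-1}\prod_l|\det F''(x_l)|$, with $F$ evaluated at $\Xi[\theta^*(x)]$. Integrate over $\theta$ with the area formula, take the expectation over $\Xi^\perp$, and apply Lemma 1. ∎

With $n=1$, this shows that almost surely $F$ has no degenerate critical point in $O$, and no critical point in a given null subset of $O$. For $F=X$, every tuple of distinct points lies in $O$, because $f>0$.

## Appendix B. Proof of Theorem 1

We define an event on which the critical points are quantitatively non-degenerate and construct interpolating functions on it. We then compare Janossy densities in a cube, with constants that do not depend on the cube.

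Fix $h\in C_c^\infty(\mathbb R^d)$, equal to zero for part (i), and put $F=X+h$. Fix a cube $D=(-n_0,n_0)^d$ with $n_0\in\mathbb N$. Fix also a weight $v:\mathbb R^d\to(0,\infty)$ such that
$$
v(t)\le v(s)\langle t-s\rangle^{d+1}\ \text{ for all }s,t,\qquad\tau:=\sum_{z\in\mathbb Z^d}v(z)^{-1}<\infty.\tag{3}
$$
In this appendix, constants depend on $d,f,h$, but not on $v$ or $D$. We assume that $\tau$ is below a sufficiently small constant of the same kind. By (3), $v\ge1/(C\tau)$ everywhere, and $v$ is comparable to $v(z)$ within a bounded distance of $z$.

### B.1. A good event

Choose $\psi\in\mathcal P$ so that convolution with $\psi$ is a Fourier multiplier with values in $[0,1]$, equal to $1$ on $B(0,1)$ and to $0$ outside $B(0,2)$. For $k\ge0$ put
$$
\psi_k=2^{kd}\psi(2^k\cdot),\quad X_k=\psi_k*X,\quad T_k(t)=I\{\psi_k(\cdot-t)\},\quad\delta_k=e^{-aw(2^k)/8}.
$$
Condition (C.2) gives
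$$
2^k\le\delta_k^{-8/a},\qquad\delta_{k+1}\ge\delta_k^{C},\qquad f\ge\delta_k^{8b/a}\ \text{ on }B(0,2^k).\tag{4}
$$
In particular $\sum_k\delta_k<\infty$. The spectral density of $X-X_k$ is at most $f\mathbf 1(\|\xi\|\ge2^k)$, and that of $T_k$ is $|\hat\psi_k|^2/f$. Hence (1) gives
$$
\mathbb E\|X-X_k\|_{C^2(Q_z)}\le C\delta_k^2,\qquad\mathbb E\sup_{Q_z}|T_k|\le C\delta_k^{1-p},\tag{5}
$$
for a large enough $p\ge(d+2)/\varepsilon$, which we now fix. Put $q=1+d(p+1)/\varepsilon$, and let $s_{\min}$ denote the smallest singular value.

Let $\mathcal G$ be the event that, for all $t\in\mathbb R^d$, $k\ge0$ and $|\alpha|\le2$:

- **(G1)** $|\partial^\alpha X(t)|\le v(t)$, $\ |\partial^\alpha(X-X_k)(t)|\le\delta_kv(t)$ and $|T_k(t)|\le\delta_k^{-p}v(t)$.
- **(G2)** $\|F''(s)-F''(t)\|\le v(t)\|s-t\|^\varepsilon$ whenever $\|s-t\|\le1$.
- **(G3)** $\max[\|F'(t)\|,s_{\min}\{F''(t)\}]\ge v(t)^{-p}$, and $\|F'(t)\|\ge v(t)^{-p}$ if $t\in\partial D$.

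We regard $\mathcal G$ as a Borel set of paths of $\{X,(T_k)_k\}$. Statements made on $\mathcal G$ hold for every element of this set.

**Lemma 3.** *We have $\mathbb P(\mathcal G^c)\le C\tau$. On $\mathcal G$, distinct critical points $y,y'$ of $F$ satisfy $\|y-y'\|\ge v(y)^{-(p+1)/\varepsilon}$, and*
$$
\sum_{y:\,F'(y)=0}v(y)^{-q}\le C\tau.\tag{6}
$$

*Proof.* For (G1)-(G2), apply Markov's inequality with (1) and (5), and sum over $z$ and $k$.

For (G3), fix $z$ and put $V=v(z)$ and $u=V^{-p}$. Outside an event of probability $C/V$, we have $\|F\|_{C^{2+\varepsilon}(Q_z)}\le V$. If the first inequality of (G3) then fails in $Q_z$, some point $s$ of a fixed $u$-net of $Q_z$ satisfies
$$
\|F'(s)\|\le CVu,\qquad s_{\min}\{F''(s)\}\le CVu^\varepsilon .
$$
The vector $F'(s)$ and the symmetric matrix $F''(s)$ are independent by stationarity, and non-degenerate because $f>0$. In law, $F''(s)=H+\zeta I_d$, where $\zeta$ is a non-degenerate Gaussian variable independent of the symmetric matrix $H$. Thus $\mathbb P[s_{\min}\{F''(s)\}\le x]\le Cx$. A union bound over the net gives
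$$
Cu^{-d}(Vu)^d\,Vu^\varepsilon=CV^{d+1-p\varepsilon}\le C/V .
$$
On $\partial D\cap Q_z$ the net has $O(u^{1-d})$ points, and the corresponding bound is $Cu^{1-d}(Vu)^d\le C/V$. Summing over $z$ proves the first claim.

If $y\ne y'$ are critical and $\|y-y'\|\le1$, then (G2)-(G3) give
$$
0=\|F'(y')-F'(y)\|\ge\{v(y)^{-p}-v(y)\|y-y'\|^\varepsilon\}\|y-y'\|.
$$
This proves the separation. So $Q_z$ contains at most $Cv(z)^{q-1}$ critical points, and (6) follows. ∎

### B.2. Interpolation on the critical set

**Lemma 4.** *There is $R\ge p+q$, depending only on $d$ and $f$, with the following property. Suppose that $h=0$, and put $\Gamma=1$. On $\mathcal G$, for every pair $j=(y,i)$ with $F'(y)=0$ and $1\le i\le d$, there are an integer $k_j\ge0$ and $g_j\in\mathcal P$ with spectrum in $B(0,2^{k_j})$ such that*
$$
g_j'(y)=e_i,\qquad\|g_j'(y')\|\le Cv(y)^Rv(y')^{-R-q}\ \text{ at every other critical point }y'\text{ of }F,\tag{7}
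$$
*and, for all $t$ and $|\alpha|\le2$,*
$$
|\partial^\alpha g_j(t)|\le C\Gamma v(y)^Rv(t)^{-p-q},\qquad\|g_j\|_{\mathcal H}+\delta_{k_j}^{-p}\int|g_j|v\le C\Gamma v(y)^R.\tag{8}
$$
*For general $h$ and $v=M\langle\cdot\rangle^{d+1}$ with $M$ large, the same holds with a deterministic $\Gamma=\Gamma(M)\ge1$ that does not depend on $D$.*

*Proof.* **Step 1.** Let $h=0$ and $V=v(y)$. The Bezoutian
$$
\mathcal B(t)=\det\int_0^1X''\{y+s(t-y)\}\,ds
$$
satisfies $|\mathcal B(y)|\ge V^{-pd}$. It vanishes at every other critical point $y'$, because the matrix under the determinant then sends $y'-y$ to $X'(y')-X'(y)=0$.

Define $\mathcal B_k$ in the same way from $X_k$. By (G1) and (3),
$$
|\mathcal B_k(t)|\le CV^d\langle t-y\rangle^{d(d+1)},\qquad|\mathcal B_k(t)-\mathcal B(t)|\le C\delta_kV^d\langle t-y\rangle^{d(d+1)}.
$$
Put $s_0=(p+1)d$ and $m=\lceil8/a\rceil+2$. Let $k$ be the least integer with $\delta_k\le V^{-q-ms_0}$. Since $V$ is large, $k\ge1$, and (4) gives $\delta_k\ge V^{-C}$. Also $|\mathcal B_k(y)|\ge V^{-pd}/2$. Put $\Lambda=\mathcal B_k/\mathcal B_k(y)$.

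The function $X_k$ has spectrum in $B(0,2^{k+1})$. By the Paley-Wiener-Schwartz theorem, $\Lambda$ has spectrum in $B(0,d2^{k+1})$. Thus $\Lambda=\psi_{k'}*\Lambda$ for some $k'\le k+C$. Differentiating this identity gives the first of the bounds
$$
|\partial^\alpha\Lambda(t)|\le C_\alpha2^{k|\alpha|}V^{s_0}\langle t-y\rangle^{d(d+1)},\qquad|\Lambda(y')|\le C\delta_kV^{s_0}\langle y'-y\rangle^{d(d+1)}.
$$
The second follows from $\mathcal B(y')=0$. Now define
$$
g_j(t)=(t_i-y_i)\,\frac{\psi(t-y)}{\psi(0)}\,\Lambda(t)^m .
$$
Then $g_j\in\mathcal P$, we may take $k_j\le k+C$, and $g_j'(y)=e_i$. Each term of $g_j'(y')$ contains at least $m-1$ undifferentiated factors $\Lambda(y')$. Moreover $2^k\delta_k^{m-1}\le\delta_k$ by (4). Hence, for every $L$,
$$
\|g_j'(y')\|\le C_L\delta_kV^{ms_0}\langle y'-y\rangle^{-L}\le C_LV^{-q}\langle y'-y\rangle^{-L}.\tag{9}
$$
By (4), there is also an exponent $R_0$, independent of $L$, such that
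$$
|\partial^\alpha g_j(t)|\le C_LV^{R_0}\langle t-y\rangle^{-L}\quad(|\alpha|\le2),\qquad\delta_{k_j}^{-1}\le V^{R_0}.\tag{10}
$$

By (3), $\langle t-y\rangle^{-(d+1)s}\le\{V/v(t)\}^s$ for all $s\ge0$. By (4), $\|g_j\|_{\mathcal H}\le C\delta_{k_j}^{-4b/a}\|g_j\|_{L^2}$. So (10) implies (8) with $R=R_0(1+p+4b/a)+p+q$. Then (9) with $L=(d+1)(R+q)$ gives (7).

**Step 2.** Let $h$ be general, with support in $B(0,M/2)$, and let $v=M\langle\cdot\rangle^{d+1}$.

If $\|y\|\ge M$, then $F=X$ near $y$, and we use the function of Step 1, built from $X$. It satisfies (10), and it satisfies (9) at critical points outside the support of $h$. For $y'$ in that support, $V\le\langle y\rangle^{d+2}\le(2\langle y'-y\rangle)^{d+2}$. The final bound in (9) then follows from (10) with a larger $L$.

If $\|y\|<M$, put $V_0=M(1+M)^{d+1}$ and $\lambda=V_0^{q+(p+1)/\varepsilon}$, and take
$$
g_j(t)=(t_i-y_i)\,\psi\{\lambda(t-y)\}/\psi(0).
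$$
Then $g_j'(y)=e_i$ and $\|g_j'(y')\|\le C_L\langle\lambda(y'-y)\rangle^{-L-1}$. Lemma 3 gives $\lambda\|y'-y\|\ge V_0^q\ge v(y)^q$, so the final bound in (9) holds again, with a constant independent of $M$. These $g_j$ are translates, by less than $M$, of $d$ functions that depend only on $M$. Hence (8) holds for some $\Gamma(M)$. ∎

### B.3. Comparison of Janossy densities

**Proposition 2.** *In either case of Lemma 4, let $Z$ have $C^2$ paths and be jointly Gaussian with $X$. Suppose that*
$$
\mathbb E\|Z\|_{C^2(Q_z)}\le\Gamma^{-1}v(z)^{-R-q-1}\quad\text{for all }z.\tag{11}
$$
*Then $d_{\rm TV}\{\mathbf Y(F),\mathbf Y(F+Z)\}\le C\tau$.*

*Proof.* Let $\Xi=\{X,Z,(T_k)_k\}$, a Gaussian element of $C^2(\mathbb R^d)^2\times C(\mathbb R^d)^{\mathbb N}$. Add to the definition of $\mathcal G$ the condition

- **(G4)** $|\partial^\alpha Z(t)|\le\Gamma^{-1}v(t)^{-R-q}$ for all $t$ and $|\alpha|\le2$.

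By (11) and Markov's inequality, we still have $\mathbb P(\mathcal G^c)\le C\tau$.

**Step 1: perturbations that fix the critical points.** Work on $\mathcal G$. Let $e$ be a $C^2$ function with $|\partial^\alpha e|\le Cv^{-p-q}$ for $|\alpha|\le2$, whose gradient vanishes at the critical points of $F$ in $D$.

By (G3), for $0\le s\le1$ the function $F+se$ has no critical point on $\partial D$ and no degenerate one in $D$. By compactness and the implicit function theorem, its number of critical points in $D$ does not depend on $s$. The original critical points persist. So $F+e$ has exactly the same critical points in $D$, with the same indices. Since $\|F''(y)^{-1}e''(y)\|\le Cv(y)^{-q}$ at each of them, (6) gives
$$
\prod_y|\det(F+e)''(y)|\ge(1-C\tau)\prod_y|\det F''(y)|.\tag{12}
$$

**Step 2: the densities.** Fix $n\ge1$, distinct points $x_1,\dots,x_n\in D$ and indices $\ell_1,\dots,\ell_n$. For a $C^2$ function $G$, let $\Psi(G)=\prod_l|\det G''(x_l)|$ if its critical points in $D$ are exactly the $x_l$, with indices $\ell_l$. Let $\Psi(G)=0$ otherwise. Let $U$ and $\tilde U$ be the vectors of gradients of $F$ and $F+Z$ at these points. Put
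$$
J=\mathbb M_U\{\Psi(F)\mathbf 1_{\mathcal G}\},\qquad\tilde J=\mathbb M_{\tilde U}\{\Psi(F+Z)\},
$$
with $\tilde J=0$ if $\tilde U$ is degenerate. We claim that
$$
\tilde J\ge(1-C\tau)J.\tag{13}
$$

We may assume $J>0$. Then some element of $\mathcal G$ has all the $x_l$ as critical points. Apply Lemmas 3 and 4 to this one element. We obtain functions $g_j$ for $j=(y,i)\in\{x_1,\dots,x_n\}\times\{1,\dots,d\}$. With $v_j=v(y)$, we also obtain $\sum_jv_j^{-q}\le C\tau$.

From now on the $g_j$ are fixed deterministic functions. Since (13) is a pointwise inequality, they need not depend measurably on the $x_l$.

**Step 3: the matrices.** Use the notation of Lemma 1 with $\eta_j=I(g_j)$. The $X$-component of $\Xi_j$ is $g_j$, and its $Z$-component is $Z_j(t)=\mathbb E\{\eta_jZ(t)\}$. The standard deviation of a Gaussian variable is at most a constant times its first absolute moment. So the Cauchy-Schwarz inequality, (8) and (11) give
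$$
|\partial^\alpha Z_j(t)|\le Cv_j^Rv(t)^{-R-q},\qquad|\alpha|\le2.\tag{14}
$$

Let $A=\operatorname{Cov}(U,\eta)$ and $\tilde A=\operatorname{Cov}(\tilde U,\eta)$. Their entries in row $j'=(y',i')$ and column $j$ are $\partial_{i'}g_j(y')$ and $\partial_{i'}(g_j+Z_j)(y')$. By (7) and (14), each matrix has the form $I_{nd}+K$ with
$$
|K_{j'j}|\le Cv_j^Rv_{j'}^{-R-q}.
$$
For the norm $|u|_*=\sum_jv_j^R|u_j|$, such a matrix $K$ has operator norm at most $C\tau$. The factors $v^R$ cancel along cycles, so $|\operatorname{tr}K^l|\le(C\tau)^l$ for all $l\ge1$. Hence $A$ and $\tilde A$ are invertible, their inverses have norm at most $2$, and the series for the logarithm of the determinant gives
$$
|\det A-1|+|\det\tilde A-1|\le C\tau.\tag{15}
$$
Invertibility of $A$ shows that the $g_j$ are linearly independent, so $\Sigma$ is invertible. Thus Lemma 1 applies to both $U$ and $\tilde U$. Let $\theta^*$ and $\tilde\theta^*$ be the corresponding vectors, and put $u=\tilde\theta^*-\theta^*$.

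**Step 4: the shift.** Let $F^*,Z^*,T_k^*$ be the fields associated with $\Xi[\theta^*]$. Suppose that $\Xi[\theta^*]\in\mathcal G$ and $\Psi(F^*)>0$. We have $\tilde Au=-\tilde U(\Xi[\theta^*])$, and the entries of $\tilde U(\Xi[\theta^*])$ are $\partial_iZ^*(y)$. By (G4),
$$
|u|_*\le2\Gamma^{-1}\sum_jv_j^{-q}\le C\tau/\Gamma.\tag{16}
$$
At $\Xi[\tilde\theta^*]$, the field $F+Z$ equals $F^*+e$, where
$$
e=Z^*+\sum_ju_j(g_j+Z_j).
$$
Both $F^*$ and $F^*+e$ have zero gradient at the $x_l$. By (G4), (8), (14) and (16), $|\partial^\alpha e|\le Cv^{-p-q}$ for $|\alpha|\le 2$. Step 1 therefore gives
$$
\Psi(F^*+e)\ge(1-C\tau)\Psi(F^*).\tag{17}
$$

It remains to compare the Gaussian densities. We have
$$
\log\{\varphi(\tilde\theta^*)/\varphi(\theta^*)\}=-u^\top\Sigma\theta^*-u^\top\Sigma u/2 .
$$
By (8) and (16), $u^\top\Sigma u=\|\sum_ju_jg_j\|_{\mathcal H}^2\le C\tau^2$.

Since $g_j=\psi_{k_j}*g_j$, we have $\eta_j=\int g_jT_{k_j}$ almost surely. This integral is a linear functional of $\Xi$. It converges absolutely at $\Xi_{j'}$, whose $T_k$-components are bounded, and its value there is $\Sigma_{jj'}$. So it vanishes almost surely at $\Xi^\perp$, and
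$$
|(\Sigma\theta^*)_j|=\Big|\int g_jT^*_{k_j}\Big|\le C\Gamma v_j^R
$$
by (G1) and (8). With (16), this gives $\varphi(\tilde\theta^*)\ge(1-C\tau)\varphi(\theta^*)$. Inserting this bound, (15) and (17) into Lemma 1 proves (13).

**Step 5: conclusion.** Let $E$ be a set of configurations determined by their restriction to a fixed bounded set $D_0\subset D$. Integrate (13) over the configurations in $E$, divide by $n!$, and sum over $n$ and the indices. The term $n=0$ is covered by Step 1 with $e=Z$. By Lemma 2, with probability at least
$$
(1-C\tau)\,\mathbb P\{\mathbf Y(F)\in E,\ \mathcal G\}\ge\mathbb P\{\mathbf Y(F)\in E\}-C\tau,
$$
the field $F+Z$ is Morse in $D$ and its marked critical set in $D$ belongs to $E$. Letting $D$ increase to $\mathbb R^d$ gives
$$
\mathbb P\{\mathbf Y(F+Z)\in E\}\ge\mathbb P\{\mathbf Y(F)\in E\}-C\tau .
$$
This extends to all measurable sets of configurations by the monotone class theorem. Since $F$ is almost surely Morse, the proposition follows. ∎

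### B.4. End of the proof

(i) Take $\gamma=1/(R+q+1)$ and $m_z=\mathbb E\|Z\|_{C^2(Q_z)}$. We may assume that $\sum_zm_z^\gamma$ is positive and small, since the claim is otherwise trivial. Define
$$
v(t)^{-1}=\sup_zm_z^\gamma\langle t-z\rangle^{-d-1}.
$$
Then (3) holds with $\tau\le C\sum_zm_z^\gamma$, and (11) holds with $\Gamma=1$. Apply Proposition 2 with $h=0$.

(ii) Take $v=M\langle\cdot\rangle^{d+1}$, so that $\tau\le C/M$. Since $\mathcal P$ is dense in the Schwartz space, some $g\in\mathcal P$ makes the deterministic field $Z=g-h$ satisfy (11). Hence $d_{\rm TV}\{\mathbf Y(X+h),\mathbf Y(X+g)\}\le C/M$. By the Cameron-Martin theorem, a null event for $\mathbf Y(X)$ is null for $\mathbf Y(X+g)$. Its probability for $\mathbf Y(X+h)$ is therefore at most $C/M$ for every large $M$. ∎

## Appendix C. Proofs of Theorem 2 and Proposition 1

### C.1. Proof of Theorem 2

We split $X$ into two independent fields, one small near $A$ and the other small far from $A$.

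Put $L=(d+1)/\gamma$. Let $\phi\in\mathcal H$ and $\lambda\in(0,1]$ satisfy
$$
\|\phi-c\|_{\mathcal H}\le\lambda,\qquad|\partial^\alpha\phi(t)|\le\lambda\langle t\rangle^{-L}\quad\text{for }\|t\|\ge r/2,\ |\alpha|\le2.\tag{18}
$$
We show that $\beta_N(r)\le CN\lambda^\kappa$ for $r\ge r_0(d)$, with $C$ and $\kappa$ independent of $\phi$.

This implies the theorem. For (ii), take $\phi=c$; the bound is trivial if the supremum exceeds $1$. For (i), given $\lambda$, choose $\phi\in\mathcal P$ with $\|\phi-c\|_{\mathcal H}\le\lambda$. Then (18) holds for all large $r$. By (i), a tail event is independent of every local event, and hence of itself.

Let $A$ be a union of at most $N$ cubes, and put $B=\{t:\operatorname{dist}(t,A)\ge r\}$. Let $A^+$ be the union of the cubes within distance $1$ of $A$. Put $\sigma=\lambda^{\gamma/(2d+2)}\ge\lambda$. Choose a $\sigma$-net $x_1,\dots,x_n$ of $A^+$ with $n\le CN\sigma^{-d}$. With standard normal variables $\zeta_l$, independent of each other and of $X$, define
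$$
\eta_l=I\{\phi(\cdot-x_l)\}+\sigma\zeta_l,\qquad X^{\rm in}=\mathbb E(X\mid\eta),\qquad X^{\rm out}=X-X^{\rm in}.
$$
The fields $X^{\rm in}$ and $X^{\rm out}$ are independent.

If $\|t-x_l\|\le\sigma$, then $\mathbb EX^{\rm out}(t)^2\le\mathbb E\{X(t)-\eta_l\}^2\le C\sigma^2$. By Jensen's inequality, $\mathbb E\|X^{\rm out}\|_{C^{2+\varepsilon}(Q_z)}\le2\mathbb E\|X\|_{C^{2+\varepsilon}(Q_z)}$. So (2) gives
$$
\mathbb E\|X^{\rm out}\|_{C^2(Q_z)}\le C\sigma^\vartheta\qquad\text{for }Q_z\subset A^+.\tag{19}
$$

The covariance $\Sigma$ of $\eta$ is at least $\sigma^2I_n$, so the entries of $\Sigma^{-1}\eta$ have variance at most $\sigma^{-2}$. Moreover $X^{\rm in}=\sum_l(\Sigma^{-1}\eta)_l\,\phi(\cdot-x_l)$. For $r\ge r_0$, a cube $Q_z$ within distance $1$ of $B$ is at distance at least $r/2$ from $A^+$. For such a cube, (18) gives
$$
\mathbb E\|X^{\rm in}\|_{C^2(Q_z)}\le C\lambda\sigma^{-1}\sum_l\langle z-x_l\rangle^{-L}.\tag{20}
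$$

Let $\rho_A$ and $\rho_B$ be smooth cutoffs equal to $1$ near $A$ and $B$ respectively, supported within distance $1/2$ of these sets, with $C^2$ norms at most $C$. Put $Z=-\rho_AX^{\rm out}-\rho_BX^{\rm in}$. Theorem 1(i), (19), (20) and the subadditivity of $u\mapsto u^\gamma$ give
$$
d_{\rm TV}\{\mathbf Y(X),\mathbf Y(X+Z)\}\le CN(\sigma^{\vartheta\gamma}+\lambda^\gamma\sigma^{-d-\gamma})\le CN\lambda^\kappa .
$$
The field $X+Z$ equals $X^{\rm in}$ near $A$ and $X^{\rm out}$ near $B$. So the law of $(\mathbf Y\cap A,\mathbf Y\cap B)$ is within $CN\lambda^\kappa$ of a product measure. The same bound holds for each marginal, and the triangle inequality gives $\beta(A,B)\le3CN\lambda^\kappa$. ∎

### C.2. Proof of Proposition 1

(i) Let $\check X(t)=\{X'(t),X''(t)\}$, with covariance $\Sigma$ and density $\check f$, and put $K(t)=\operatorname{Cov}\{\check X(0),\check X(t)\}$. By Lemma 2, the second order intensity $\rho^{(2)}(t)$ of the local maxima is an integral of the joint density of $\{\check X(0),\check X(t)\}$. It is a smooth function of $K(t)$ near $K=0$. Differentiating the Gaussian density gives
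$$
\rho^{(2)}(t)-\rho^2=\mu^\top K(t)\mu+O\{\|K(t)\|^2\},\qquad\mu=\Sigma^{-1}\int_{H<0}(0,H)\,|\det H|\,\check f(0,H)\,dH,
$$
where $\rho$ is the intensity. The linear form $\mu^\top\check X$ is nonzero, involves only $X''$, and is invariant under orthogonal transformations. So it is a nonzero multiple of $\operatorname{tr}X''$. With $\Delta$ the Laplacian, it follows that
$$
\rho^{(2)}(t)-\rho^2\sim\kappa\Delta^2c(t)\sim\kappa\|t\|^4e^{-\|t\|^2/2}.
$$
For large $r$, the numbers of maxima in $Q_0$ and $Q_{(\lceil r\rceil+1)e_1}$ thus have covariance at least $e^{-r^2}$. They have finite fourth moments, because $X$ is smooth with non-degenerate jets [16]. Davydov's inequality [12] bounds the covariance by $C\beta_1(r)^{1/2}$, which proves (i).

(ii) Let $\mu$ now be the uniform law on the unit sphere $\mathbb S$. Let $\phi\ge0$ be continuous, radial, nonzero and supported in a small ball. Let $G(t)$ be the sum of $\phi(t-y)$ over the local maxima $y$, minus its mean. This stationary field is square integrable [13, 3].

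The projection of $G(0)$ on the first Wiener chaos is rotation invariant. It therefore equals $\kappa_1X(0)$, where $\kappa_1=\mathbb E\{G(0)X(0)\}$. By Lemma 2,
$$
\kappa_1=f_{X'(0)}(0)\int\phi(s)\,\mathbb E\big[X(0)|\det X''(s)|\mathbf 1\{X''(s)<0\}\mid X'(s)=0\big]ds .
$$
The expectation is continuous in $s$. It is positive at $s=0$, because $X=-\operatorname{tr}X''$. Hence $\kappa_1>0$ if the support of $\phi$ is small.

The component of $G$ in the $k$th chaos has spectral measure absolutely continuous with respect to $\mu^{*k}$. For $k\ge2$ we have $\mu^{*k}(\mathbb S)=0$, since $\mu(\mathbb S-\xi)=0$ for $\xi\ne0$ and $\mu^{*(k-1)}$ has no atoms. So the spectral measure of $G-\kappa_1X$ gives no mass to $\mathbb S$.

Take a smooth radial $b_0\ge0$, nonzero and supported in $\{1\le\|t\|\le2\}$. Put $k_r(t)=r^{-1}c(t)b_0(t/r)$. Its Fourier transform is proportional to
$$
r^{d-1}\int\hat b_0\{r(\xi-\zeta)\}\,\mu(d\zeta).
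$$
This is uniformly bounded, since $\mu\{B(\xi,u)\}\le Cu^{d-1}$. As $r\to\infty$, it tends to $0$ off $\mathbb S$. On $\mathbb S$ it tends to a positive multiple of the integral of $\hat b_0$ over a hyperplane through the origin, and thus of $\int_{\mathbb R}b_0(ue_1)du>0$. By dominated convergence, $k_r*G(t)\to\kappa X(t)$ in $L^2$ for some $\kappa>0$. The left side depends only on maxima at distance at least $r-1$ from $t$. ∎

## Appendix D. Proof of Theorem 3

We treat (i) and (ii) together. Let $D'\supset\overline D$ be a cube $(-n_0,n_0)^d$. Almost surely $X$ has no critical point on $\partial D'$. Choose $b_1,b_2,\ldots\in C_c^\infty(D')$ whose span is dense in $C_c^2(D')$ for the $C^2$ norm. On this span, the first derivatives at finitely many distinct points of $D'$ are linearly independent functionals.

**Step 1: absolute continuity.** Let $Z=\sum_ja_j\zeta_jb_j$, where the $\zeta_j$ are standard normal and independent of each other and of $X$, the $a_j$ are positive, and $\sum_ja_j\|b_j\|_{C^2}<\infty$. For $s>0$, the field $X+sZ$ has the same marked critical points as $X$ outside $D'$.

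Apply Lemma 2 conditionally on $X$. The critical points of $X+sZ$ in $D'$ are non-degenerate, hence finite in number, and their factorial moment measures vanish on Lebesgue null sets. So the law of $\mathbf Y_{\mathcal L}(X+sZ)$ is absolutely continuous with respect to $\Pi_{D',\mathcal L}\otimes\operatorname{Law}(\mathbf Y_{\mathcal L}\setminus D')$.

By Theorem 1(i), this law converges in total variation to that of $\mathbf Y_{\mathcal L}$ as $s\to0$. The limit is therefore absolutely continuous too. Since $\Pi_{D',\mathcal L}=\Pi_{D,\mathcal L}\otimes\Pi_{D'\setminus D,\mathcal L}$, the conditional law in $D$ has a density $p_D(\mathbf x\mid\mathbf y)$ with respect to $\Pi_{D,\mathcal L}$.

**Step 2: creating and cancelling pairs.** The count vector of a configuration lists its numbers of points in $D'$ of each index in $\mathcal L$. Call a vector *attainable* if it is the count vector of a Morse function $X+h$ with $h\in C_c^2(D')$.

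For $0\le\ell<d$, there is $h_\ell\in C_c^\infty(\mathbb R^d)$ such that $t_1+h_\ell(t)$ has exactly two critical points, both non-degenerate, with indices $\ell$ and $\ell+1$ [20, Lemma 8.2]. Let $K$ be a closed ball containing the support of $h_\ell$ in its interior. If $X(z+\cdot)$ is close to $t_1$ in $C^2(K)$, adding $h_\ell(\cdot-z)$ creates such a pair. If it is close to $t_1+h_\ell$, subtracting $h_\ell(\cdot-z)$ removes one.

Both events have positive probability, because $\mathcal P$ is dense in $C^2(K)$. Since $X$ has a spectral density, each nonzero translation is ergodic. So almost surely both events occur on infinitely many disjoint translates of $K$.

The vectors $e_\ell+e_{\ell+1}$ generate the lattice $\{u\in\mathbb Z^{d+1}:\sum_\ell(-1)^\ell u_\ell=0\}$. Thus, almost surely, for every $u$ in this lattice and all large $D'$, the count vector of $X$ plus $(u_\ell)_{\ell\in\mathcal L}$ is attainable. If $\mathcal L$ is proper, $(u_\ell)_{\ell\in\mathcal L}$ can be any integer vector.

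**Step 3: null sets.** Let $E$ be the set of configurations $\mathbf z$ with $p_D(\mathbf z\cap D\mid\mathbf z\setminus D)=0$. Then $\mathbb P(\mathbf Y_{\mathcal L}\in E)=0$. By Theorem 1(ii) and Fubini's theorem, almost every realization of $X$ satisfies
$$
\mathbf Y_{\mathcal L}\Big(X+\sum_{j\le m}u_jb_j\Big)\notin E\quad\text{for all }m\text{ and almost all }u\in\mathbb R^m.\tag{21}
$$
Let $\mathcal N$ be the set of vectors $\mathbf n$ such that $\mathbf z\cup(\mathbf Y_{\mathcal L}\setminus D')\notin E$ for Lebesgue almost every configuration $\mathbf z$ in $D'$ with count vector $\mathbf n$. This set depends measurably on $\mathbf Y_{\mathcal L}\setminus D'$. We show that under (21) it contains every attainable $\mathbf n$.

Let $\mathbf z$ have distinct locations and count vector $\mathbf n$. Compactly supported diffeomorphisms of $D'$ act transitively on such configurations. This holds for $d\ge2$, and for $d=1$ when $\mathcal L$ is a singleton. Composing with such a diffeomorphism, we find $h\in C_c^2(D')$ for which $X+h$ is Morse and $\mathbf Y_{\mathcal L}(X+h)\cap D'=\mathbf z$.

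By density and linear independence, we can approximate $h$ in $C^2$ by some $\sum_{j\le m}u_j^0b_j$ that has the same gradient as $h$ at all critical points of $X+h$ in $D'$. A close enough approximation leaves the marked critical set unchanged. Enlarge $m$ so that the linear map from $u$ to the gradients of $\sum_{j\le m}u_jb_j$ at these points is onto.

By the implicit function theorem, the map from $u$ to the locations of the critical points is then a $C^1$ submersion near $u^0$. So (21) shows that almost every configuration near $\mathbf z$, joined with $\mathbf Y_{\mathcal L}\setminus D'$, lies outside $E$. Countably many such neighbourhoods cover all $\mathbf z$, so $\mathbf n\in\mathcal N$.

**Step 4: positivity.** Let $\mathbf P$ have law $\Pi_{D,\mathcal L}$ and be independent of $X$. Put $\hat{\mathbf Y}=\mathbf P\cup(\mathbf Y_{\mathcal L}\setminus D)$. By Step 1, the conditional law of $\hat{\mathbf Y}\cap D'$ given $\mathbf Y_{\mathcal L}\setminus D'$ is absolutely continuous with respect to $\Pi_{D',\mathcal L}$. Thus, almost surely, $\hat{\mathbf Y}\notin E$ whenever its count vector belongs to $\mathcal N$.

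By Steps 2 and 3, this happens for all large $D'$ if $\mathcal L$ is proper. Hence $p_D(\mathbf P\mid\mathbf Y_{\mathcal L}\setminus D)>0$ almost surely, which proves (i).

If $\mathcal L=\{0,\dots,d\}$, the same conclusion holds on the event $\{\chi(\mathbf P)=\chi(\mathbf Y\cap D)\}$. Conditioning on $\mathbf Y\setminus D$ proves (ii), with
$$
S=\big\{k:\ \mathbb P\{\chi(\mathbf Y\cap D)=k\mid\mathbf Y\setminus D\}>0\big\}.
$$

**Step 5: rigidity in the plane.** We follow the variance argument of [17]. For an oriented edge $e$ of $\mathbb Z^2$, let $\Theta_e$ be the change of $\arg X'$ along $e$. By the index theorem for planar vector fields, $2\pi\chi(\mathbf Y\cap Q_z)$ is the sum of the $\Theta_e$ around $Q_z$. In particular, its mean is zero by stationarity.

We first show that $\Theta_e\in L^s$ for $s=2+\varepsilon/2$. Let $V$ be the $C^{2+\varepsilon}$ norm of $X$ on a square containing $e$. It has all moments. If $|\Theta_e|\ge2\pi n$, then $e$ contains $n$ intervals with disjoint interiors on each of which $X'$ makes a full turn. Each coordinate of $X'$ vanishes at least twice on such an interval. By Rolle's theorem, $\|X'\|\le CVl^{1+\varepsilon}$ on the interval, where $l$ is its length.

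An interval with $2^{-k}<l\le2^{1-k}$ has a point of the grid of mesh $2^{-k}$ in its interior. Hence $n\le\sum_{k\ge1}M_k$, where $M_k\le2^k$ counts the interior grid points of $e$ at which $\|X'\|\le CV2^{-k(1+\varepsilon)}$. Splitting according to whether $V\le2^{k\varepsilon/2}$ gives $\mathbb EM_k\le C2^{-k(1+\varepsilon)}$. Therefore $\mathbb EM_k^s\le2^{k(s-1)}\mathbb EM_k\le C2^{-k\varepsilon/2}$, and Minkowski's inequality gives $\Theta_e\in L^s$.

Next let $e,e'$ be at a large distance $r$. Use (19)-(20) with $N=1$ and $\phi=c$. They give independent fields $X^{\rm in}$ and $X^{\rm out}$ that approximate $X$ in $C^2$ on $e$ and $e'$ respectively, with mean error at most $\delta$. By (C.3), $\delta=\delta(r)$ can be taken to decay faster than every power.

The net argument of Lemma 3, with the threshold $V\le u^{-1/3}$, gives $\mathbb P(\min_e\|X'\|<u)\le Cu^{1/3}$. So, outside an event of probability $C\delta^{1/12}$, both errors are at most $\delta^{1/2}$ and $\|X'\|\ge\delta^{1/4}$ on $e\cup e'$. In that case $\Theta_e$ and $\Theta_{e'}$ are within $C\delta^{1/4}$ of the independent angles defined from $X^{\rm in}$ and $X^{\rm out}$ (set to zero when undefined). Truncating all angles at a level $T\ge1$ gives
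$$
|\operatorname{Cov}(\Theta_e,\Theta_{e'})|\le C(T^2\delta^{1/12}+T^{-\varepsilon/4}).
$$
With $T=\delta^{-1/48}$, these covariances are summable over $e'$.

For a finitely supported $\phi:\mathbb Z^2\to\mathbb R$, summation by parts now gives
$$
\mathbb E\Big\{\sum_z\phi(z)\chi(\mathbf Y\cap Q_z)\Big\}^2\le C\sum_{\|z-z'\|=1}\{\phi(z)-\phi(z')\}^2 .
$$
Since $\mathbb Z^2$ is recurrent, the right side can be made arbitrarily small with $\phi(z)=1$ whenever $Q_z$ meets $D$. The sum on the left is then $\chi(\mathbf Y\cap D)$ plus a function of $\mathbf Y\setminus D$. So $\chi(\mathbf Y\cap D)$ is a limit in probability of functions of $\mathbf Y\setminus D$, which proves (iii). ∎

## Appendix E. Proof of Corollary 2

Let $W^+=[-1,2]^d$. We apply Theorem 1(i) to $Z=\rho_0(X_n-X)$, where $\rho_0$ is a smooth cutoff equal to $1$ near $[0,1]^d$ and supported in the interior of $W^+$.

For lattice smoothing, let $k_n=b_n^{-d}k(\cdot/b_n)$. The Riemann sum error and the convolution error satisfy
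$$
\mathbb E\|X_n-k_n*X\|_{C^2(W^+)}\le Cn^{-1}b_n^{-3},\qquad\mathbb E\|k_n*X-X\|_{C^2(W^+)}\le Cb_n^\varepsilon .
$$
The result follows.

For the spectral method, condition on $(V_i)_i$. Then $X_n$ is a stationary Gaussian field with covariance $c_n(t)=n^{-1}\sum_i\cos(V_i^\top t)$, and $\mathbb E|c_n(t)-c(t)|^2\le1/n$. We use the coupling on a net described in [11].

Let $\Sigma$ and $\Sigma_n$ be the covariance matrices of $X$ and $X_n$ on a $\sigma$-net of $W^+$ with $O(\sigma^{-d})$ points. Realize the two fields on the net as $\Sigma^{1/2}\zeta$ and $\Sigma_n^{1/2}\zeta$, with the same standard normal vector $\zeta$. Extend them by Gaussian regression with independent residuals. Given $(V_i)_i$, the pair is jointly Gaussian and $X$ has its original law.

In operator norm, $\|\Sigma^{1/2}-\Sigma_n^{1/2}\|^2\le\|\Sigma-\Sigma_n\|$, and the right side has mean at most $C\sigma^{-d}n^{-1/2}$. Hence, unconditionally,
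$$
\sup_{t\in W^+}\mathbb E|X_n(t)-X(t)|\le C(\sigma+\sigma^{-d/2}n^{-1/4}).
$$
By (1) and Jensen's inequality, $\mathbb E\|X_n\|_{C^{2+\varepsilon}(Q_z)}\le C$. Taking $\sigma=n^{-1/(2d+4)}$ and using (2) gives $\mathbb E\|X_n-X\|_{C^2(W^+)}\le Cn^{-\kappa}$. Apply Theorem 1(i) conditionally on $(V_i)_i$, and average using the concavity of $u\mapsto u^\gamma$. ∎
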